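\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\renewcommand{\phi}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\ip}[1]{\langle #1 \rangle}
\newcommand{\qand}{\quad\text{and}\quad}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ran}{\operatorname{Ran}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\bC}{{\mathbb{C}}}
\newcommand{\bM}{{\mathbb{M}}}
\newcommand{\bR}{{\mathbb{R}}}
\newcommand{\bZ}{{\mathbb{Z}}}
\newcommand{\K}{{\mathcal{K}}}
\renewcommand{\L}{{\mathcal{L}}}
\newcommand{\M}{{\mathcal{M}}}
\newcommand{\cS}{{\mathcal{S}}}
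\newcommand{\T}{{\mathcal{T}}}
\newcommand{\X}{{\mathcal{X}}}
\newcommand{\Y}{{\mathcal{Y}}}

\begin{document}

\title{Products of Transitive Spaces of Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the least dimension of the span of a product of $s$ transitive spaces of $n\times n$ matrices has order $s^2n$ when $s\le n^{1/3}$. We also study the least exponent $\kappa_n$ such that the $\kappa_n$-th power of every transitive space spans all matrices, and prove that $c\log n\le\kappa_n\le C\sqrt{n\log n}$. In particular $\kappa_n$ is unbounded, which answers a question of Davidson, Marcoux and Radjavi. The examples are constructed from theta functions.
\end{abstract}

\maketitle

A subspace $\L$ of the complex $n\times n$ matrices $\bM_n$ is \emph{transitive} if $\L\xi=\bC^n$ for every non-zero vector $\xi$. It is \emph{$k$-transitive} if its elements carry any $k$ independent vectors to any $k$ prescribed vectors. The same definitions apply to rectangular matrices. When $k$ exceeds one of the dimensions, we take $k$-transitive to mean that the space contains every matrix.

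Davidson, Marcoux and Radjavi \cite[Theorems 1.2 and 4.9]{DMR} proved that a $k$-transitive subspace of $\bM_{mn}$, with $k\le\min\{m,n\}$, has dimension at least $k(m+n-k)$, and that the product of a $k$-transitive and an $l$-transitive subspace of $\bM_n$ spans a $(k+l)$-transitive space. So for transitive $\L_1,\dots,\L_s\subset\bM_n$ and $s\le n$,
\[ \dim\spn\L_s\cdots\L_1\ge s(2n-s), \]
and $n$ factors always span $\bM_n$. They defined $\kappa_n$ to be the least $r$ such that $\spn\L^r=\bM_n$ for every transitive $\L\subset\bM_n$, and their Example~4.2 gives $\kappa_4\ge3$. In \cite[\S6]{DMR} they asked for estimates of $\kappa_n$, and whether it is bounded. We know of no later progress on this. A proper strongly closed transitive algebra has recently been announced \cite{OAI}. It answers their Hilbert space versions of the question in the negative, but by Burnside's Theorem it has no analogue for matrices.

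We prove that the dimension of a product grows quadratically, rather than linearly, in the number of factors:
\[ \dim\spn\L_s\cdots\L_1\ge\min\big\{n^2,\ \tfrac1{64}\,sn\min\{s,n^{1/3}\}\big\} \]
(Theorem~\ref{T:dim}). For all $n$ and $s$ there are examples in which this dimension is at most $4s^2n$ (Theorem~\ref{T:chain}). So the order $s^2n$ is exact for $s\le n^{1/3}$. For powers of one space, Theorems \ref{T:upper} and \ref{T:lower} give
\[ c\log n\le\kappa_n\le(4+o(1))\sqrt{n\log_2n} \]
with an absolute constant $c>0$. Thus $\kappa_n$ is unbounded, and is also $o(n)$. We do not determine its exact order. In the language of \cite{SPWC}, $\kappa_n$ is the number of iterations needed for every strictly positive, completely positive map on $\bM_n$ to reach full Kraus rank.

Sections \ref{S:dim} and \ref{S:powers} use only linear algebra and the dimension of determinantal varieties, in the spirit of Eisenbud's work on $1$-generic matrices \cite{Eis}. The examples of Sections \ref{S:theta} and \ref{S:single} are weighted shifts whose weights are values of theta functions. They multiply as in a twisted homogeneous coordinate ring \cite{AV}. Their transitivity rests on the integrality of the twisted Chern character \cite{HS}, which Kresch \cite{Kr} and Hotchkiss \cite{Ho} used to obstruct twisted sheaves of small rank. Passing from a generic twist to a given one by multiplying by a theta function is a standard device on abelian varieties; see \cite{PP}.

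Besides the two theorems quoted above, we use two known facts freely. A transitive subspace of $\bM_n$ contains an invertible matrix \cite[Proposition 5.1]{DMR}. By Azoff's criterion \cite{Az}, a space is $k$-transitive exactly when its annihilator has no non-zero element of rank at most $k$. Hence $k$-transitivity passes to transposes, and to the \emph{compression} of $\L$ to a space of maps $\X\to\bC^n/\Y$, for any subspaces $\X$ and $\Y$. An $x\times y$ compression therefore has dimension at least $\min\{k,x,y\}\max\{x,y\}$.

\section{Dimension}\label{S:dim}

A $t$-transitive space contains elements whose nullity is controlled from both sides, even when that nullity is much larger than $t$.

\begin{lem}\label{L:nullity}
Let $\K\subset\bM_x$ be $t$-transitive, and let $1\le k\le x$. Then some $A\in\K$ satisfies
\[ k\le\dim\ker A\le\max\{k,k^2/t\}. \]
\end{lem}

\begin{proof}
The matrices of nullity at least $k$ form an irreducible variety of codimension $k^2$ which contains $0$. So its intersection with $\K$ has a component $Z$ of codimension at most $k^2$ in $\K$. Choose a smooth point $A$ of $Z$ at which the nullity takes its least value $y\ge k$ on $Z$. Near $A$, the variety $Z$ lies in the manifold of matrices of nullity $y$. The tangent space of this manifold at $A$ is $\{C: C\ker A\subset\ran A\}$. Hence the compression of $\K$ to maps $\ker A\to\bC^x/\ran A$ has dimension at most $k^2$. This gives $\min\{t,y\}\,y\le k^2$, so either $y\le k$ or $y\le k^2/t$.
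\end{proof}

\begin{lem}\label{L:lowrank}
Let $\K\subset\bM_n$ be $t$-transitive, let $\L\subset\bM_n$ be transitive, and let $T\ne0$ have rank at most $r$. Then
\[ \dim\spn\K T\L\ge n^2\min\{1,t/r\}. \]
\end{lem}

\begin{proof}
Put $\X_0=\bC^n$. As long as $\X_{i-1}\ne0$, choose $A_i\in\L$ with $TA_i\X_{i-1}\ne0$, and put $\X_i=\X_{i-1}\cap\ker TA_i$. The numbers $r_i=\dim TA_i\X_{i-1}$ are at most $r$ and add up to $n$. Restriction to $\X_{i-1}$ kills $\K TA_j$ for $j<i$. It maps $\K TA_i$ onto a space of dimension at least $n\min\{t,r_i\}\ge nr_i\min\{1,t/r\}$. Now sum over $i$.
\end{proof}

\begin{thm}\label{T:dim}
If $\L_1,\dots,\L_s\subset\bM_n$ are transitive, then
\[ \dim\spn\L_s\cdots\L_1\ge\min\big\{n^2,\ \tfrac1{64}\,sn\min\{s,n^{1/3}\}\big\}. \]
\end{thm}

\begin{proof}
For $s\le2$ the trivial bound $n$ suffices. For $s\ge3$, put
\[ m=\lfloor(s-1)/2\rfloor\qand k=\min\{\lceil m/2\rceil,\lfloor n^{1/3}\rfloor\}. \]
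Then $m\ge s/4$ and $k\ge\frac18\min\{s,n^{1/3}\}$. So it is enough to prove the bound $\min\{n^2,mkn/2\}$.

Let $\M_0=\bC I$ and $\M_j=\spn\L_{j+1}\cdots\L_2$, which is $j$-transitive. For $k\le j\le m$, Lemma~\ref{L:nullity} provides $A_j\in\L_{j+1}$ with nullity between $k$ and $k^2$.

Suppose that $A_jT=0$ for some such $j$ and some non-zero $T\in\M_{j-1}$. Then $T$ has rank at most $k^2$, and $\K=\spn\L_s\cdots\L_{j+1}$ is $m$-transitive. By Lemma~\ref{L:lowrank} and the inequality $k^3\le n$, the span of $\K T\L_1$ has dimension at least $\min\{n^2,mkn\}$, as required.

Otherwise each $A_j\M_{j-1}$ is a subspace of $\M_j$ of dimension $\dim\M_{j-1}$. It is killed by the compression to maps $\bC^n\to\bC^n/\ran A_j$, while the compression of $\M_j$ has dimension at least $kn$. Therefore $\dim\M_j\ge\dim\M_{j-1}+kn$, and
\[ \dim\M_m\ge(m-k+1)kn\ge mkn/2. \]
The remaining factors contain invertibles, so they cannot lower the dimension.
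\end{proof}

\section{Powers}\label{S:powers}

When all the factors are equal, Lemma~\ref{L:nullity} can be applied repeatedly, and this gives a better bound.

\begin{thm}\label{T:upper}
As $n\to\infty$, we have $\kappa_n\le(4+o(1))\sqrt{n\log_2n}$.
\end{thm}

\begin{proof}
Let $\L\subset\bM_n$ be transitive. Put $\M_j=\spn\L^j$, with $\M_0=\bC I$, and let $s$ be the least integer with $\M_s=\bM_n$. For subspaces $\X,\Y\subset\bC^n$, let $f_j(\X)$ be the dimension of $\{T\in\M_j:\ran T\subset\X\}$. Let $g_j(\Y)$ be the dimension of the compression of $\M_j$ to maps $\bC^n\to\bC^n/\Y$. Call $(\X,\Y)$ a \emph{pair of size $x$} if $\dim\X=\dim\bC^n/\Y=x$. For such a pair, define
\[ u(\X,\Y)=\frac1n\sum_{j\ge0}\big(g_j(\Y)-f_j(\X)\big). \]
The terms with $j\ge s$ vanish, and $u(\bC^n,0)=0$.

Given $A\in\M_t$, put $\X'=\X\cap A^{-1}\Y$ and $\Y'=\Y+A\X$. This is a pair whose size is the nullity of the compression $\X\to\bC^n/\Y$ of $A$. We claim that
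\begin{equation}\label{E:cost}
u(\X',\Y')\le u(\X,\Y)+tx.
\end{equation}
Set $a_j=f_j(\X)-f_j(\X')$ and $b_j=g_j(\Y)-g_j(\Y')$, so that $0\le b_j\le nx$. As $T$ runs over the elements of $\M_j$ with range in $\X$, the maps $AT:\bC^n\to\bC^n/\Y$ fill a space of dimension $a_j$. They lie in the compression of $\M_{j+t}$ and have range in $\Y'/\Y$. Hence $a_j\le b_{j+t}$, and
\[ n\big(u(\X',\Y')-u(\X,\Y)\big)=\sum_{j\ge0}(a_j-b_j)\le\sum_{j\ge0}(b_{j+t}-b_j)\le tnx. \]
This proves \eqref{E:cost}.

Let $l=\lceil\log_2n\rceil$ and $k=\lceil\sqrt{n/l}\,\rceil$. Given a pair of size $x>k$, take $t=\lceil2k^2/x\rceil$ and apply Lemma~\ref{L:nullity} to the compression of $\M_t$. We obtain a pair of size between $k$ and $\max\{k,x/2\}$, and $u$ increases by at most $2k^2+x$. Starting from $(\bC^n,0)$, after at most $l$ steps we reach a pair of size $k$ with
\[ u(\X,\Y)\le2k^2l+2n. \]

Now we bound $u(\X,\Y)$ from below, assuming as we may that $s>2k+1$. If $\M_j$ contains a non-zero matrix of rank at most $k$, then $\M_{k+j+1}=\bM_n$ by Lemma~\ref{L:lowrank}. So $f_j(\X)=0$ for $j\le s-k-2$. Also $g_j(\Y)=nk$ for $j\ge k$. Thus every term in the sum is non-negative, and $u(\X,\Y)\ge k(s-2k-1)$. It follows that
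\[ s\le2k+1+2kl+2n/k=(4+o(1))\sqrt{n\log_2n}. \qedhere \]
\end{proof}

\section{Theta functions}\label{S:theta}

We now construct transitive spaces with small products. Fix a very general principally polarized abelian surface $Y=\bC^2/(\bZ^2+\Omega\bZ^2)$, where $\Omega$ is symmetric with positive definite imaginary part. Let $g$ be $1$ or $2$. Write points of $\bC^{2g}$ as $z=(z_1,z_2)$ with $z_i\in\bC^g$. The matrix $\Omega$ acts on the index $i$, and $g\times g$ matrices act on each $z_i$. Then $Y^g=\bC^{2g}/(\bZ^{2g}+\Omega\bZ^{2g})$.

Use real coordinates $z=x+\Omega y$, and identify the cohomology of $Y^g$, and of every torus isogenous to it, with constant forms. For a real symmetric $g\times g$ matrix $\phi$, put
\[ E_\phi=\sum_{i,k,l}\phi_{kl}\,dx_i^k\wedge dy_i^l. \]
By a theorem of Tankeev and Ribet (see \cite[Proposition 3.1]{DELV}), the algebra of Hodge classes is generated by the $E_\phi$ with $\phi$ rational. The class $E_\phi$ is ample when $\phi$ is positive definite, and it can be effective only if $\phi\ge0$.

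Write $\ee(t)=e^{2\pi it}$. For a positive definite integer matrix $N$ and $w\in\bC^{2g}$, let $\Theta_N(w)$ be the space of entire $\bZ^{2g}$-periodic functions satisfying
\[ f(t+\Omega m)=\ee\big(-\tfrac12m\cdot N\Omega m-m\cdot(Nt+w)\big)f(t)\qquad(m\in\bZ^{2g}). \]
These are the sections of a line bundle of class $E_N$, so $\dim\Theta_N(w)=(\det N)^2$; see \cite{BL}. The following rules are immediate from the definition.
\begin{itemize}
\item $\Theta_N(w)\Theta_{N'}(w')\subset\Theta_{N+N'}(w+w')$.
\item The map $f\mapsto f(\cdot+t_0)$ carries $\Theta_N(w)$ onto $\Theta_N(w+Nt_0)$.
\item For $m\in\bZ^{2g}$, we have $\Theta_N(w+m)=\Theta_N(w)$ and $\Theta_N(w+\Omega m)=\ee(-m\cdot t)\Theta_N(w)$.
\end{itemize}

Let $V$ have basis $\{e_a:a\in(\bZ/n)^g\}$. For $u,m\in\bZ^g$ and periodic $f$, define
\[ S^ue_a=e_{a+u},\qquad Z^me_a=\ee(m\cdot a/n)e_a,\qquad D_fe_a=f(a/n,0)e_a. \]
Fix a non-singular symmetric integer $g\times g$ matrix $B$. For a symmetric integer matrix $Q$, put $v_Q(u)=(Qu,Bu)/n$.

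\begin{defn}
For symmetric integer matrices $P$ and $Q$ with $Q-P$ positive definite, and for $z\in\bC^{2g}$, let
\[ \L_z(P,Q)=\spn\{S^uD_f: u\in\bZ^g,\ f\in\Theta_{Q-P}(v_Q(u)+z)\}. \]
\end{defn}

Only the class of $u$ modulo $n$ matters here, so
\begin{equation}\label{E:dim}
\dim\L_z(P,Q)\le n^g\det(Q-P)^2.
\end{equation}
Let $\Lambda_Q$ be the lattice of all points
\[ \lambda=(p,0)+v_Q(u)+\Omega(m_1,m_2),\qquad p,u,m_1,m_2\in\bZ^g. \]
For such a point put $U_\lambda=Z^{-m_1}S^{-u}$. A statement holds for \emph{generic} $z$ if it holds outside a proper analytic subset.

\begin{lem}\label{L:rules}
The spaces $\L_z(P,Q)$ have the following properties.
\begin{enumerate}
\item[(a)] $\L_{z'}(Q,R)\L_z(P,Q)\subset\L_{z+z'}(P,R)$.
\item[(b)] $\L_{z+\lambda}(P,Q)=U_\lambda\L_z(P,Q)$ for $\lambda\in\Lambda_Q$.
\item[(c)] For generic $z$, the space $\L_z(P,Q)$ contains an invertible matrix.
\item[(d)] The transpose of $\L_z(P,Q)$ is the space $\L_z(-Q,-P)$ formed with $-B$ in place of $B$.
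\end{enumerate}
\end{lem}

\begin{proof}
We have $S^{u'}D_{f'}S^uD_f=S^{u+u'}D_h$, where $h=f'(\cdot+(u/n,0))f$. So (a) follows from the identity
\[ v_R(u')+((R-Q)u/n,0)+v_Q(u)=v_R(u+u'). \]
Adding $v_Q(u_0)$ to $z$ only relabels the index $u$. Adding $\Omega m$ multiplies each $D_f$ by $Z^{-m_1}$, which commutes with $S^u$ up to a scalar. This gives (b). For (c), let $N=Q-P$ and $0\ne f\in\Theta_N(0)$, and take $D_{f(\cdot+N^{-1}z)}$. For (d), note that $(S^uD_f)^t=S^{-u}D_h$, where $h=f(\cdot-(u/n,0))$ belongs to $\Theta_N(v_P(u)+z)$.
\end{proof}

To prove transitivity, we study how the subspace $\L_z(P,Q)\xi$ varies with $z$.

\begin{defn}
A \emph{family} is a meromorphic map $W$ from $\bC^{2g}$ to a Grassmannian of $V$ which is invariant under a subgroup $\Gamma$ of finite index in $\bZ^{2g}+\Omega\bZ^{2g}$. Equivalently, it is a saturated subsheaf $\cS_W$ of the trivial bundle with fibre $V$ on $\bC^{2g}/\Gamma$. We write $\rho(W)$ for its rank, and define $\psi(W)$ by $c_1(\cS_W)=-E_{\psi(W)}$. The family has \emph{type $Q$} if $W(z+\lambda)=U_\lambda W(z)$ for all $\lambda\in\Lambda_Q$.
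\end{defn}

The Pl\"ucker coordinates of $W$ are sections of $(\det\cS_W)^{-1}$, so $\psi(W)\ge0$. The matrix $\psi(W)$ is unchanged if we translate $z$, replace $z$ by $-z$, apply a fixed invertible matrix to $W$, or replace $W$ by its annihilator.

\begin{lem}\label{L:degree}
Let $N=Q-P$. Given any set of pairs $(z_0,\xi)\in\bC^{2g}\times V$, let $W(z)$ be the sum of the spaces $\L_{z-z_0}(P,Q)\xi$. Then $W$ agrees generically with a family of type $Q$. For every family $W_0\subset W$,
\[ \psi(W)\le\psi(W_0)+\big(\rho(W)-\rho(W_0)\big)N^{-1}. \]
In particular, $\psi(W)\le\rho(W)N^{-1}$.
\end{lem}

\begin{proof}
The space $W(z)$ is spanned by the vectors $S^uD_{f(\cdot+N^{-1}z)}\xi$, where $f\in\Theta_N(v_Q(u)-z_0)$ does not depend on $z$. The coordinates of one such vector are multiples of the functions $z\mapsto f((a/n,0)+N^{-1}z)$. On the quotient by $N\bZ^{2g}+nN\Omega\bZ^{2g}$, these are sections of a single line bundle of class $E_{N^{-1}}$. So $W$ is a family, and it has type $Q$ by Lemma~\ref{L:rules}(b).

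Choose $r=\rho(W)-\rho(W_0)$ of these vectors which generically span $W$ modulo $W_0$. Their wedge product with $\det\cS_{W_0}$ is a non-zero map into $\det\cS_W$. Hence the class $E_{\psi(W_0)}+rE_{N^{-1}}-E_{\psi(W)}$ is effective.
\end{proof}

The next lemma is the integrality of the twisted Chern character. We include the proof in order to fix the signs. Put
\[ \theta=\sum_{k,l}(B^{-1})_{kl}\,dx_2^k\wedge dy_1^l, \]
so that $\theta(v_Q(u),\Omega m)=u\cdot m_1/n$.

\begin{lem}\label{L:integral}
If $W$ has type $Q$, then the form $e^\theta\ch(\cS_W)$ takes integer values on $\Lambda_Q$.
\end{lem}

\begin{proof}
Take $\Gamma=n\Lambda_Q$, on which $U_\lambda=I$. The pairs $(\lambda+\Gamma,\zeta U_\lambda)$ with $\zeta^n=1$ form a finite group $G$, which acts on $\bC^{2g}/\Gamma$ and on $\cS_W$. Choose a finite resolution of $\cS_W$ by $G$-equivariant vector bundles on which each $\zeta$ acts as the scalar $\zeta$.

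Put $j_\lambda(z)=\ee(u\cdot y_1/n)$. Since $Z^mS^u=\ee(m\cdot u/n)S^uZ^m$, we have
\[ j_\lambda(z+\lambda')U_\lambda\;j_{\lambda'}(z)U_{\lambda'}=j_{\lambda+\lambda'}(z)U_{\lambda+\lambda'}. \]
Let $\T$ be the smooth line bundle on $\bC^{2g}/\Gamma$ with multipliers $j_\lambda$. Its Chern class is $(\lambda,\lambda')\mapsto(u\cdot m_1'-u'\cdot m_1)/n$, which is $\theta$. By the displayed identity, the tensor product of $\T$ with each bundle of the resolution descends to a smooth bundle on $\bC^{2g}/\Lambda_Q$. The Chern character of a complex vector bundle on a real torus is integral, and the lemma follows.
\end{proof}

\begin{thm}\label{T:chain}
For every $n$ there are transitive subspaces $\L_1,\L_2,\dots$ of $\bM_n$ such that
\[ \dim\spn\L_s\cdots\L_1\le4s^2n\quad\text{for all }s\ge1. \]
\end{thm}

\begin{proof}
Take $g=1$, $B=1$ and $\L_j=\L_0(2j-2,2j)$. The estimate follows from Lemma~\ref{L:rules}(a) and \eqref{E:dim}.

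To prove transitivity, let $q=2j-1$ and $\xi\ne0$. Then $W(z)=\L_z(q-1,q)\xi$ is a non-zero family of type $q$. Write $\rho=\rho(W)$ and $\psi=\psi(W)$. Evaluate $\rho\theta-E_\psi$ on the pairs $(v_q(1),\Omega(0,1))$ and $(v_q(1),\Omega(1,0))$. By Lemma~\ref{L:integral}, both $\psi/n$ and $(\rho-q\psi)/n$ are integers. So $n$ divides $\rho$, and $W(z)=V$ for generic $z$. For generic $z$, the space $\L_{-z}(q,q+1)$ also contains an invertible $D$. Therefore $\L_j\xi\supset DW(z)=V$.
\end{proof}

\begin{cor}\label{C:tau}
Let $\tau_n$ be the least $s$ such that every product of $s$ transitive subspaces of $\bM_n$ spans $\bM_n$. Then
\[ \tfrac12\sqrt n\le\tau_n\le\lceil64n^{2/3}\rceil. \]
\end{cor}

\section{Slowly growing powers}\label{S:single}

The spaces in Theorem~\ref{T:chain} vary with $j$. To obtain powers of one space, we take $g=2$ and use an automorphism of $Y^2$ which carries each factor to the next. Let
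\[ B=\pm\begin{bmatrix}1&0\\0&-2\end{bmatrix},\qquad
\sigma=\begin{bmatrix}3&4\\2&3\end{bmatrix},\qquad\mu=(3+2\sqrt2)^2. \]
Both signs of $B$ are allowed so that we may take transposes. Let $p_\pm$ be the matrices of the quadratic forms $(u_1\pm\sqrt2u_2)^2/\sqrt2$. Then $\sigma^tB\sigma=B$ and $\sigma^tp_\pm\sigma=\mu^{\pm1}p_\pm$. Put
\[ P_j=\mu^jp_+-\mu^{-j}p_-=(\sigma^j)^t\begin{bmatrix}0&2\\2&0\end{bmatrix}\sigma^j. \]
These matrices have even integer entries, and $P_k-P_j$ is positive definite for $k>j$.

Define $Ue_a=e_{\sigma a}$. Composition with $\sigma$ carries $\Theta_N(w)$ onto $\Theta_{\sigma^tN\sigma}(\sigma^tw)$. It follows that
\begin{equation}\label{E:shift}
U^{-1}\L_z(P_j,P_k)U=\L_{\sigma^tz}(P_{j+1},P_{k+1}).
\end{equation}
The main task is to show that $\L_0(P_0,P_J)$ is transitive for some $J$ independent of $n$. Now $\dim V=n^2$, and all constants in this section are independent of $n$. Intersection numbers are computed by integrating over $Y^2$.

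For a real linear combination $\omega$ of Hodge classes, let $F(\omega)$ be the contraction of $e^\theta\omega$ with the two vectors $nv_Q(1,0)$ and $nv_Q(0,1)$. The linear map $F$ is rational and does not depend on $n$. Neither does the sublattice
\[ \Lambda=\{(p,Bu)+\Omega m: p,u\in\bZ^2,\ m\in\bZ^4\} \]
of $\Lambda_Q$. By Lemma~\ref{L:integral}, if $W$ has type $Q$, then
\begin{equation}\label{E:divisible}
F(\ch\cS_W)\text{ takes values in }n^2\bZ\text{ on }\Lambda.
\end{equation}

To compute $F$, write $\omega=\sum_jc_je^{-E_{\phi_j}}$, as we may since the $E_\phi$ generate the Hodge classes. For a function $h$ of $\phi$, write $\ip h=\sum_jc_jh(\phi_j)$. Then
\begin{equation}\label{E:F}
F(\omega)=\pm\,e^\theta\wedge\ip{\ell_1\wedge\ell_2\wedge e^{-E_\phi}},
\end{equation}
where $\ell_1,\ell_2$ are the two entries of $(I-Q\phi)\,dy_1-B\phi\,dy_2$.

\begin{lem}\label{L:congruence}
If $Q$ has even entries and $W$ has type $Q$, then
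\[ \rho(W)-\Tr(Q\psi(W))\in n^2\bZ. \]
\end{lem}

\begin{proof}
For $\omega=\ch\cS_W$ we have $\rho(W)=\ip1$ and $\psi(W)=\ip\phi$. Up to sign, the coefficients of $dy_1^1\wedge dy_1^2$ and $dy_2^1\wedge dy_2^2$ in \eqref{E:F} are
\[ \rho(W)-\Tr(Q\psi(W))+\det Q\,\ip{\det\phi}\qand\det B\,\ip{\det\phi}. \]
Both lie in $n^2\bZ$, and $\det B=-2$ divides $\det Q$.
\end{proof}

For the next two lemmas, fix $Q=q_+p_++q_-p_-$ with $q_\pm>0$ and with even integer entries. Let $w_\pm$ be the multiples of $(\sqrt2,\pm1)$ with $w_\pm^tQw_\pm=1$, and put $A_\pm=E_{w_\pm w_\pm^t}$.

\begin{lem}\label{L:kernel}
If $F(\omega)=0$, then there are real numbers $a$ and $c$ such that
\[ \omega=(a+c)-(aA_++cA_-)+\tfrac12(aA_+^2+cA_-^2)+\cdots, \]
where the omitted terms have degree greater than $4$.
\end{lem}

\begin{proof}
Formula \eqref{E:F} keeps its form under a real change of basis of $\bR^2$. In the basis $w_+,w_-$, we have $Q=I$, and $B$ is a non-zero multiple of $\left[\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right]$. Write $\phi=\left[\begin{smallmatrix}\alpha&\beta\\\beta&\gamma\end{smallmatrix}\right]$ in this basis. By hypothesis, $\ip{\ell_1\wedge\ell_2\wedge e^{-E_\phi}}=0$.

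Consider the coefficients of $dy_1^1\wedge dy_1^2$ and $dy_2^1\wedge dy_2^2$, and of their products with $dx_2^k\wedge dy_2^l$ and $dx_1^k\wedge dy_1^l$ respectively. They show that $\ip{h\det(I-\phi)}=\ip{h\det\phi}=0$ for $h=1,\alpha,\beta,\gamma$. Hence
\begin{equation}\label{E:pure}
\ip{\alpha\gamma}=\ip{\beta^2}\qand\ip{h(1-\alpha-\gamma)}=0\quad\text{for }h=1,\alpha,\beta,\gamma.
\end{equation}
The coefficients of $dy_1^1\wedge dy_2^1$, $dy_1^1\wedge dy_2^2$ and $dy_1^2\wedge dy_2^1$ give
\[ \ip{\alpha-\alpha^2+\beta^2}=\ip{\beta-\alpha\beta+\beta\gamma}=\ip{\beta+\alpha\beta-\beta\gamma}=0. \]
The first of these equations, together with \eqref{E:pure} for $h=\alpha$, yields $\ip{\beta^2}=\ip{\alpha\gamma}=0$. The other two, together with \eqref{E:pure} for $h=\beta$, yield $\ip\beta=\ip{\alpha\beta}=\ip{\beta\gamma}=0$. Now \eqref{E:pure} reduces to $\ip{\alpha^2}=\ip\alpha$, $\ip{\gamma^2}=\ip\gamma$ and $\ip1=\ip\alpha+\ip\gamma$. Take $a=\ip\alpha$ and $c=\ip\gamma$.
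\end{proof}

We use Bogomolov's inequality \cite[Theorem 7.3.1]{HL} together with the Hodge index theorem. They say that a torsion-free sheaf of rank $r$ on a smooth projective fourfold, slope semistable for an ample class $H$, satisfies
\begin{equation}\label{E:bog}
2r\,\ch_2\cdot H^2\le c_1^2\cdot H^2\le(c_1\cdot H^3)^2/H^4.
\end{equation}

\begin{lem}\label{L:gap}
There is an $\ep>0$ such that every non-zero family $W$ of type $Q$ satisfies $\rho(W)+\Tr\psi(W)\ge\ep n^2$.
\end{lem}

\begin{proof}
Since $A_+^3=0$, we have $(A_+-A_-)^2A_+^2=A_+^2A_-^2>0$. Fix a rational ample class $H$ so close to $A_+$ that
\begin{equation}\label{E:H}
(A_+-A_-)^2H^2>0.
\end{equation}
Put $d(W)=E_{\psi(W)}H^3$, which is bounded above and below by positive multiples of $\Tr\psi(W)$. By Lemma~\ref{L:integral}, $\psi(W)$ has integer entries. So we may choose a non-zero family $W$ of type $Q$ which minimizes $\rho+d$. Suppose that $\rho+d\le\ep n^2$. We derive a contradiction when $\ep$ is small enough. To begin with, Lemma~\ref{L:congruence} forces $\rho=\Tr(Q\psi)$, and so $d\le C\rho$.

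Let $\cS=\cS_W$, and let $\cS'$ be the quotient of the trivial bundle by $\cS$. The Harder--Narasimhan filtrations of these sheaves are unique, and hence invariant under the group $G$ of Lemma~\ref{L:integral}. So their terms define families of type $Q$. A destabilizing subsheaf of $\cS$ would have smaller $\rho$ and no larger $d$. Thus $\cS$ is semistable. If the first Harder--Narasimhan factor of $\cS'$ had slope greater than $1$, its preimage would have smaller $\rho+d$. Since $\cS'$ is globally generated, all of its factors therefore have slope in $[0,1]$. Their degrees add up to $d$.

Apply \eqref{E:bog} to $\cS$ and to each factor of $\cS'$, and recall that $\ch_2\cS'=-\ch_2\cS$. This gives $|\ch_2\cS\cdot H^2|\le C'd$. Hence the vector
\[ \Pi(\ch\cS)=(\rho,\ \psi,\ \ch_2\cS\cdot H^2) \]
has norm at most $C''\ep n^2$.

Here $\Pi$ is a rational linear map, so $\Pi(\ker F)$ is the common kernel of finitely many rational linear forms $L$. Each $L\circ\Pi$ vanishes on $\ker F$. After rescaling $L$, it is therefore an integer combination of values of $F$ on $\Lambda$. None of these choices depends on $n$. By \eqref{E:divisible}, $L(\Pi(\ch\cS))\in n^2\bZ$, and so it vanishes when $\ep$ is small. Thus $\Pi(\ch\cS)=\Pi(\omega)$ for some $\omega$ as in Lemma~\ref{L:kernel}.

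In particular $\psi=aw_+w_+^t+cw_-w_-^t\ge0$ and $a+c=\rho>0$. A rational matrix cannot have range $\bR w_+$ or $\bR w_-$, so $a$ and $c$ are both positive. But then \eqref{E:H} gives
\[ \big(c_1(\cS)^2-2\rho\,\ch_2\cS\big)H^2=-ac\,(A_+-A_-)^2H^2<0, \]
contrary to \eqref{E:bog}.
\end{proof}

\begin{lem}\label{L:start}
There is an $\ep>0$ such that, for all $j$ and all non-zero $\xi\in V$, the spaces $\L_z(P_j,P_{j+1})\xi$ and $\L_z(P_j,P_{j+1})^t\xi$ have dimension at least $\ep n^2$ for generic $z$.
\end{lem}

\begin{proof}
By \eqref{E:shift} we may take $j=0$. Write $P_1-P_0=2N$, and fix an even $k\ge4$ so large that $Q=P_1+kN$ is positive definite. The family $W(z)=\L_z(P_0,Q)\xi$ is non-zero and has type $Q$. By Lemma~\ref{L:degree}, $\Tr\psi(W)\le C\rho(W)$. So Lemma~\ref{L:gap} gives $\rho(W)\ge\ep'n^2$.

Koizumi's theorem \cite{Ko} (see \cite[\S7.3]{BL}) states that for $k\ge3$ the products $\Theta_{kN}(w')\Theta_{2N}(w)$ span $\Theta_{(k+2)N}(w+w')$. Consequently $\L_z(P_0,Q)$ is spanned by the spaces $D_f\L_z(P_0,P_1)$ with $f\in\Theta_{kN}(0)$. Hence
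\[ \dim W(z)\le\det(kN)^2\,\dim\L_z(P_0,P_1)\xi, \]
which proves the first claim. By Lemma~\ref{L:rules}(d), the second follows from the same argument with $(-P_1,-P_0,-B)$ in place of $(P_0,P_1,B)$.
\end{proof}

\begin{prop}\label{P:transitive}
There is an integer $J$ such that $\L_0(P_0,P_J)$ is transitive for every $n$.
\end{prop}

\begin{proof}
Let $\ep$ be as in Lemma~\ref{L:start}. Choose an integer $h$ with $1/(\mu^h-1)+2/h<\ep$, and put $J=h^2+h+1$. Suppose that $\eta^t\L_0(P_0,P_J)\xi=0$ for non-zero vectors $\xi$ and $\eta$. For $1\le j<J$, define
\[ W_j(z)=\{v\in V:\eta^t\L_{-z}(P_j,P_J)v=0\}. \]
This is the annihilator of $\L_{-z}(P_j,P_J)^t\eta$. By Lemmas \ref{L:rules}(d) and \ref{L:degree}, it is generically a family, say of rank $\rho_j$, and
\[ \psi(W_j)\le n^2(P_J-P_j)^{-1}. \]
For $j<k<J$ and all $z$ and $z_0$, Lemma~\ref{L:rules}(a) gives
\[ \L_{z-z_0}(P_j,P_k)W_j(z_0)\subset W_k(z)\qand\L_z(P_0,P_1)\xi\subset W_1(z). \]
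Together with Lemmas \ref{L:rules}(c) and \ref{L:start}, this shows that
\[ \ep n^2\le\rho_1\le\rho_2\le\dots\le\rho_{J-1}\le(1-\ep)n^2. \]
So there are indices $j\ge1$ and $k=j+h\le J-h$ with $\rho_k-\rho_j\le n^2/h$.

Let $W(z)$ be the sum over all $z_0$ of the spaces $\L_{z-z_0}(P_j,P_k)W_j(z_0)$. This is a family of type $P_k$. Fix $z_1$ such that $\L_{z_1}(P_j,P_k)$ contains an invertible $D$. Then $DW_j(z-z_1)\subset W(z)\subset W_k(z)$, and in particular $\ep n^2\le\rho(W)\le(1-\ep)n^2$. With $N=P_k-P_j$, Lemma~\ref{L:degree} yields two bounds on $\psi=\psi(W)$:
\[ \psi\le n^2N^{-1}\qand\psi\le n^2(P_J-P_j)^{-1}+\frac{n^2}hN^{-1}. \]
For $b_\pm>0$ we have $\Tr\big((b_+p_++b_-p_-)^{-1}p_\pm\big)=1/b_\pm$. Pairing the first bound with $p_-$ and the second with $p_+$, we obtain
\begin{align*}
0\le\mu^{-k}\Tr(p_-\psi)&\le\frac{n^2\mu^{-k}}{\mu^{-j}-\mu^{-k}}=\frac{n^2}{\mu^h-1},\\
0\le\mu^k\Tr(p_+\psi)&\le\frac{n^2\mu^k}{\mu^J-\mu^j}+\frac{n^2\mu^k}{h(\mu^k-\mu^j)}\le\frac{n^2}{\mu^h-1}+\frac{2n^2}h.
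\end{align*}
Hence $|\Tr(P_k\psi)|<\ep n^2$. So $\rho(W)-\Tr(P_k\psi)$ lies strictly between $0$ and $n^2$. This contradicts Lemma~\ref{L:congruence}.
\end{proof}

\begin{thm}\label{T:lower}
There is an absolute constant $c>0$ such that $\kappa_\nu\ge c\log\nu$ for every $\nu\ge1$.
\end{thm}

\begin{proof}
The space $\L=U^J\L_0(P_0,P_J)\subset\bM_{n^2}$ is transitive. By \eqref{E:shift} and Lemma~\ref{L:rules}(a), we have $\L^s\subset U^{sJ}\L_0(P_0,P_{sJ})$. Moreover $\det(P_r-P_0)=4(\mu^r-1)(1-\mu^{-r})$. So \eqref{E:dim} gives
\[ \dim\spn\L^s\le16\,n^2\mu^{2sJ}. \]
For large $n$, this is less than $n^4$ whenever $s\le c_1\log n$, where $c_1>0$ is absolute.

It remains to pass to an arbitrary large size $\nu$. Put $n=\lfloor\nu^{1/4}\rfloor$ and $d=n^2$, and let $\K=\spn\L^2\subset\bM_d$. This space is $2$-transitive, and $\spn\K^r\ne\bM_d$ for $2r\le c_1\log n$. Since $\nu\ge d^2$, we can write $\bC^\nu=V_1\oplus\dots\oplus V_k$, where $V_1=\bC^d$ and each $V_i$ is either $\bC^d$ or a hyperplane in $\bC^d$. Let $\K'$ consist of all block matrices whose $(i,j)$ entry is the restriction to $V_j$ of an element of $\K$ with range in $V_i$.

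Each block is a transitive space. Indeed, let $V_i=\ker\eta_0^t$, let $\xi\ne0$, and let $\eta\notin\bC\eta_0$. Since $\K^t$ is $2$-transitive, there is an $A\in\K$ with $\eta_0^tA=0$ and $\eta^tA\xi\ne0$. The blocks vary independently, so $\K'$ is transitive. The $(1,1)$ entry of any product of $r$ elements of $\K'$ lies in $\spn\K^r$. Therefore $\kappa_\nu>r$ whenever $2r\le c_1\log n$. Small values of $\nu$ are covered by decreasing $c$.
\end{proof}

Two questions remain open. The first is whether the order $s^2n$ in Theorem~\ref{T:dim} persists up to $s=\sqrt n$, so that the lower bound in Corollary~\ref{C:tau} has the correct order. The proof of Theorem~\ref{T:upper} uses the same pair of subspaces at every stage of the product, and we have not been able to adapt it to distinct factors. The second is the true order of $\kappa_n$, which we have only located between $\log n$ and $\sqrt{n\log n}$.

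\end{document}
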